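\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sep}{Sep}

\title{Birational classification of the\\ Feigin--Odesskii Poisson brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

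\begin{document}
\maketitle

\begin{abstract}
We solve the Poisson version of the Gelfand--Kirillov problem for the elliptic brackets $q_{n,k}$ of Feigin and Odesskii on $\PP^{n-1}$. Each of them is birationally isomorphic to a product of Poisson planes with a factor on which the bracket is zero. The complete birational invariants of a nonzero bracket are $n$, $\gcd(n,k+1)$ and the period lattice of the elliptic curve. The isomorphisms come from a separation of variables by the minors of a map between stable bundles.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines the Poisson fields of the Feigin--Odesskii brackets, and decides when two of them are isomorphic.

Let $E=\C/\Lambda$ be an elliptic curve with its differential $dz$, and let $0<k<n$ be coprime integers. Feigin and Odesskii \cite{FO89} attached to these data a family of quadratic algebras $Q_{n,k}(E,\tau)$, which deform the polynomial ring in $n$ variables and include the Sklyanin algebras. The classical limit is a Poisson bracket $q_{n,k}(\Lambda)$ on $\PP^{n-1}$. Geometrically, $\PP^{n-1}$ is the space of extensions by $\cO_E$ of a stable bundle of rank $k$ and degree $n$ \cite{FO98,Pol98,HP18}. The differential $dz$ fixes the scale of the bracket (Section~\ref{ss:bracket}).

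\subsection{The birational problem}

Gelfand and Kirillov \cite{GK} asked whether the division ring of an enveloping algebra is generated by central elements and mutually commuting copies of the simplest example, the Weyl algebra. The question has Poisson versions for linear and for quadratic brackets \cite{Ver,GL}. For the elliptic brackets the simplest example is a plane whose bracket vanishes on a smooth cubic. The problem is then whether every $q_{n,k}$ is birationally built from such planes, and in particular how its function field depends on $k$.

Polishchuk \cite{Pol98} constructed birational isomorphisms between some of these brackets. When $\gcd(n,k+1)=1$, they connect the residues $k$ modulo $n$ in one orbit of the group $S_3$ generated by $k\mapsto k^{-1}$ and $k\mapsto -1-k$. This relates at most six values of $k$, and leaves out, for example, the pair $q_{7,1}$, $q_{7,2}$. To our knowledge the general question has remained open.

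\subsection{The classification}

Let $g_2,g_3$ be the Weierstrass invariants of $\Lambda$. Our result, whose proof is completed in Section~\ref{s:split}, is the following.

\begin{theorem}\label{main}
Put $c=\gcd(n,k+1)$ and $m=(n-c)/2$.
\begin{itemize}
\item[(i)] The function field of $\PP^{n-1}$ has algebraically independent generators
$X_1,Y_1,\dots,X_m,Y_m$, $C_1,\dots,C_{c-1}$ whose only nonzero brackets for $q_{n,k}(\Lambda)$ are
\begin{equation}\label{normal}
\{X_i,Y_i\}=\tfrac12\bigl(Y_i^2-4X_i^3+g_2X_i+g_3\bigr),\qquad i=1,\dots,m.
\end{equation}
\item[(ii)] Suppose $m>0$, that is, $k\ne n-1$. Then $q_{n,k}(\Lambda)$ and $q_{n',k'}(\Lambda')$ are birationally isomorphic if and only if
\[
n=n',\qquad \gcd(n,k+1)=\gcd(n',k'+1),\qquad \Lambda=\Lambda'.
\]
\end{itemize}
\end{theorem}

For instance, if $n$ is an odd prime, the brackets $q_{n,1},\dots,q_{n,n-2}$ are all birational to the product of $(n-1)/2$ copies of $q_{3,1}$.

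\subsection{Separated variables from minors}

A Fourier--Mukai transform identifies $\PP^{n-1}$ with the space of maps $f:V\to V'$, up to scale, between two stable bundles of the same rank $h=n/c$. We give $V$ and $V'$ complete flags whose members have the largest degrees that stability allows. With respect to these flags $f$ has leading principal minors $\Delta_1,\dots,\Delta_h$. The zeros of $\Delta_h$ are Casimirs. Each zero $w$ of another minor is paired with the value $y$ of an adjacent minor, and the symplectic form on the leaves is $\sum dw\wedge d\log y$.

Two facts turn this into Theorem~\ref{main}. First, the flags are rigid, and as a result the variables $(w,y)$ are birational coordinates. This gives one factor for each minor. Second, each factor is itself birational to a Feigin--Odesskii space with $c=1$. For such a space every minor has at most two zeros, so a second application of the construction splits the factor into planes.

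\subsection{Relation to earlier work}

Pairing the zeros of one matrix element with the values of another is Sklyanin's method \cite{Skl}. Coordinates defined by a chain of minors are familiar from monopole and zastava spaces \cite{FKMM}. The closest precedent is the work of Finkelberg, Matviichuk and Polishchuk \cite{FMP}, who use such coordinates on elliptic zastava spaces and compare them with Feigin--Odesskii moduli of Borel bundles. Our residue formula for the symplectic form is in the style of Krichever and Phong \cite{KP}. Spectral-curve coordinates for the Sklyanin bracket were studied by Hurtubise and Markman \cite{HM}. Proposition~\ref{ranktwo} is a variant of the description of $q_{n,1}$ by secants, due to Feigin and Odesskii (see \cite{Od}); we give a direct proof. What is added here is the birationality of the coordinates for all $(n,k)$, the splitting into planes, and the classification.

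Theorem~\ref{main} concerns the brackets on projective space. We make no claim about the quadratic brackets on the affine cones, or about the division rings of the algebras $Q_{n,k}(E,\tau)$.

\section{Stable bundles and brackets}

In this section we recall the bracket, reduce to the case of two bundles of equal rank, and introduce the flags.

\subsection{Stable objects}

We use the following results of Atiyah \cite{At}; see also \cite[Ch.~14]{PolBook}. A bundle on $E$ is stable if and only if its endomorphisms are scalars. Its rank and degree are then coprime. Conversely, for every determinant of degree prime to $h$ there is exactly one stable bundle of rank $h$. Put
\[
\chi(U,U')=\rk U\deg U'-\rk U'\deg U .
\]
If $U,U'$ are stable and $\chi(U,U')>0$, then $\dim\Hom(U,U')=\chi(U,U')$ and $\Ext^1(U,U')=0$.

An object of $D^b(E)$ with only scalar endomorphisms will be called \emph{stable}. It is a shift of a stable bundle or of a skyscraper $\cO_x$. For stable $S$ the twist functor
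\[
T_S(X)=\mathrm{Cone}\bigl(R\Hom(S,X)\otimes S\to X\bigr)
\]
is an autoequivalence \cite{ST}. The twists by $\cO_E$ and by the skyscraper $\cO_0$ act on rank and degree by generators of $SL_2(\Z)$.

\subsection{The bracket}\label{ss:bracket}

We identify $H^1(E,\cO_E)$ with $\C$ by sending a principal part $\varphi$ to $\sum\Res\varphi\,dz$. This gives traces $t:\Hom(X,X[1])\to\C$, which define Serre duality.

Let $A,B$ be stable objects with $\dim\Hom(A,B)=n>0$ and $\Hom(A,B[i])=0$ for $i\neq0$. Write $P(A,B)$ for the space of lines in $\Hom(A,B)$. A covector at $f$ is an element $u\in\Hom(B,A[1])$ with $t(uf)=0$. Both composites of $u$ with $f$ then vanish, because $\Ext^1(A,A)$ and $\Ext^1(B,B)$ are one-dimensional. The Feigin--Odesskii bivector is the triple Massey product
\begin{equation}\label{massey}
\Pi(u)=\langle f,u,f\rangle\in\Hom(A,B)/\C f;
\end{equation}
see \cite{Pol98} and \cite[\S2]{HP23}. We take \eqref{massey} as the normalisation. The bracket $q_{n,k}(\Lambda)$ is the case where $A$ is a bundle of rank $k$ and degree $n$, and $B=\cO_E[1]$. Sign conventions will not matter, since $Y_i\mapsto-Y_i$ reverses the sign of \eqref{normal}.

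Let $c(A,B)$ be the greatest common divisor of the rank and the degree of $[B]-[A]$. For $q_{n,k}$ it equals $\gcd(n,k+1)$.

\paragraph{The formula for bundles.}
Suppose that $A$ and $B$ are bundles. For any chosen point $x\in E$ we may represent $u$ by a principal part at $x$ of a map $B\to A$. Its value on a tangent vector $\delta f$ is
\[
\langle u,\delta f\rangle=\Res_x\tr(u\,\delta f)\,dz .
\]
The classes of $uf$ and $fu$ vanish. So there are rational endomorphisms $\alpha$ of $A$ and $\beta$ of $B$, regular away from $x$, with the principal parts of $uf$ and $fu$ at $x$. In these terms \eqref{massey} reads
\begin{equation}\label{cech}
\Pi(u)=f\alpha-\beta f .
\end{equation}

\begin{lemma}\label{equal}
Let $c=c(A,B)$ and $h=n/c$. There are integers $e$ and $e'=e+c$, both prime to $h$, with the following property. For any stable bundles $V,V'$ of rank $h$ and degrees $e,e'$, there is an isomorphism $P(A,B)\cong P(V,V')$ which preserves the bracket up to sign.
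\end{lemma}

\begin{proof}
Choose a product $\Phi$ of the twists by $\cO_E$ and $\cO_0$ and their inverses which takes $[B]-[A]$ to a class of rank $0$ and degree $c$. Since $\Phi$ preserves $\chi(A,B)=n$, both $\Phi A$ and $\Phi B$ have rank $h>0$. They are therefore even shifts of stable bundles $V,V'$. The two shifts agree, because $\Hom(\Phi A,\Phi B)\ne0$. The functor $\Phi$ preserves Massey products, and by Lemma~\ref{trace} it preserves traces up to sign. This proves the claim for one pair $(V,V')$.

Translating both bundles, or tensoring both with an element of $\Pic^0(E)$, preserves \eqref{cech}. The induced action of $E\times\Pic^0(E)$ on pairs of determinants is given by an integer matrix of determinant $\pm hc\ne0$, so it is transitive. The claim follows for all pairs.
\end{proof}

\subsection{Balanced flags}

\begin{definition}
Let $V$ have coprime rank $h$ and degree $e$. A complete flag of subbundles $V_1\subset\dots\subset V_h=V$ is \emph{balanced} if $\deg V_j=\lfloor je/h\rfloor$ for all $j$.
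\end{definition}

For $h>1$ there is a unique decomposition
\begin{equation}\label{farey}
(h,e)=(h_1,e_1)+(h_2,e_2),\qquad h_1,h_2>0,\qquad h_1e_2-h_2e_1=1 .
\end{equation}
For $0\le i\le h_1$ and $0\le l\le h_2$ we have
\[
\frac{ie}{h}=\frac{ie_1}{h_1}+\frac{i}{hh_1},\qquad
\frac{(h_1+l)e}{h}=e_1+\frac{le_2}{h_2}+\frac{h_2-l}{hh_2}.
\]
The last terms lie in $[0,1/h_1)$ and $[0,1/h_2)$ respectively, so they do not affect integer parts. Hence a flag is balanced if and only if $\deg V_{h_1}=e_1$ and the induced flags on $V_{h_1}$ and $V/V_{h_1}$ are balanced.

\begin{lemma}\label{rigid}
A balanced flag in a stable bundle $V$ is determined by the isomorphism classes of the line bundles $V_j/V_{j-1}$.
\end{lemma}

\begin{proof}
We use induction on $h$. Put $U=V_{h_1}$. A proper subbundle of $U$ has slope less than $e/h$. As $h_1e-he_1=1$, no fraction with denominator less than $h_1$ lies in $[e_1/h_1,e/h)$. So $U$ is stable. The same argument, applied to quotients, shows that $V/U$ is stable. The given line bundles determine $\det U$, and hence the isomorphism class of $U$. Since $\dim\Hom(U,V)=\chi(U,V)=1$, they determine $U$ as a subbundle. Now apply the induction hypothesis to $U$ and $V/U$.
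\end{proof}

\section{Divisors of minors}

We now define the separated variables and show, by an inverse construction, that they are birational coordinates. Fix $h$, $e$ and $e'=e+c$ as in Lemma~\ref{equal}.

\subsection{Definitions}

\paragraph{The spaces $\K_a$.}
Let $L,M$ be line bundles with $\deg L=a\ge1$. Let $\K(L,M)$ be the variety of pairs $(D,y)$, where $D=w_1+\dots+w_a\in|L|$ is reduced and $y$ is a nowhere zero section of $M|_D$, taken up to a common scalar. It is irreducible of dimension $2a-2$, and it carries the two-form
\begin{equation}\label{Kform}
\sum_{w\in D}dw\wedge d\log y(w).
\end{equation}
This form does not depend on the local trivialisations of $M$. It descends to the quotient by scalars, where it is nondegenerate, because $\sum dw=0$ is the only relation among the $dw$ on $|L|$.

Translations act transitively on $\Pic^a(E)$. Multiplying $y$ by a fixed rational section changes $M$ and preserves \eqref{Kform}. Thus the birational symplectic type of $\K(L,M)$ depends only on $a$, and we denote it by $\K_a$. The map $y\mapsto y^{-1}$ identifies $\K_a$ with its opposite. Note that $\K_1$ is a point.

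\paragraph{The separation map.}
Let $V,V'$ be bundles of rank $h$ and degrees $e,e'$. Suppose that balanced flags are given on $V$ and on $(V')^*$. The second flag amounts to a chain of quotients $V'=Q_h\to\dots\to Q_1$. Put
\[
N_j=V_j/V_{j-1},\qquad N_j'=\ker(Q_j\to Q_{j-1}),\qquad
L_j=\bigotimes_{i\le j}N_i^{-1}N_i',\qquad M_j=N_{j+1}^{-1}N_j' .
\]
The degree of $L_j$ is $a_j=\lceil je'/h\rceil-\lfloor je/h\rfloor$. Thus $a_h=c$. For $0<j<h$, coprimality gives
\begin{equation}\label{degrees}
a_j\ge1,\qquad a_j+a_{h-j}=c+2,\qquad\text{and so}\qquad \sum_{j=1}^{h-1}(2a_j-2)=n-c .
\end{equation}

For $f:V\to V'$, let $\Delta_j\in H^0(L_j)$ be the determinant of the induced map $V_j\to Q_j$, with $\Delta_0=1$. In local frames adapted to the flags it is the leading principal minor of size $j$. We call $f$ \emph{regular} if $\Delta_1,\dots,\Delta_h$ are nonzero and their divisors $D_1,\dots,D_h$ are reduced and pairwise disjoint.

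Let $f$ be regular and $j<h$. Let $B_j$ be the minor with rows $1,\dots,j$ and columns $1,\dots,j-1,j+1$. A unipotent change of adapted frames adds a multiple of $\Delta_j$ to $B_j$. Hence
\[
y_j=(B_j/\Delta_{j-1})|_{D_j}
\]
is a well-defined section of $M_j|_{D_j}$. By the Desnanot--Jacobi identity, the product of $B_j$ with the transposed minor equals $-\Delta_{j-1}\Delta_{j+1}$ on $D_j$. So $y_j$ is nowhere zero, and we may set
\begin{equation}\label{sep}
\Sep(f)=\bigl((D_j,y_j)_{j<h},\,D_h\bigr)\in
\mathcal Z:=\prod_{j=1}^{h-1}\K(L_j,M_j)\times|L_h| .
\end{equation}
By \eqref{degrees}, $\dim\mathcal Z=n-1$. At this stage it is not clear that regular maps between stable bundles exist. This will follow from the inverse construction.

\subsection{Ladder bundles}

Let $N_1,\dots,N_h$ be line bundles, let $D_1,\dots,D_{h-1}$ be disjoint reduced divisors, and let $\eta_j$ be a section of $N_{j+1}^{-1}N_j(D_j)|_{D_j}$. The associated \emph{ladder bundle} is
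\[
\Bigl\{(s_1,\dots,s_h)\in\bigoplus_{j<h}N_j(D_j)\oplus N_h\ \Bigm|\ s_j|_{D_j}=\eta_j\,s_{j+1}|_{D_j}\text{ for all }j<h\Bigr\}.
\]
The conditions $s_{j+1}=\dots=s_h=0$ define a flag with graded pieces $N_j$. Away from the $D_j$ the bundle is $\bigoplus N_j$. For fixed degrees of the $N_j$ and $D_j$, ladder bundles form a flat family over an irreducible variety.

\begin{proposition}\label{ladder}
Suppose that $\deg(N_1\otimes\dots\otimes N_j)=\lfloor je/h\rfloor$ for $j\le h$, with $\gcd(h,e)=1$, and that $\deg D_j\ge1$ for $j<h$. Then the general ladder bundle with these degrees is stable.
\end{proposition}

\begin{proof}
Stability is an open condition, so one example suffices. Adding to $D_j$ a point at which $\eta_j=0$ does not change the bundle. We may therefore assume that each $D_j$ is one point. We use induction on $h$, the case $h=1$ being trivial.

We first show that a ladder structure on a stable bundle $U$ can be moved. Let $U$ have rank $r$ and degree $d$. For $s\in E$ consider the functor
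\[
\sigma_s(F)=t_{rs}^*F\otimes P_{ds},
\]
where $t_x$ is translation by $x$ and $P_x=\cO_E([x]-[0])$. Then $\sigma_s\sigma_{s'}\cong\sigma_{s+s'}$ and
\begin{equation}\label{detshift}
\det\sigma_s(F)\cong\det F\otimes P_{(d\rk F-r\deg F)s}.
\end{equation}
In particular $\sigma_s(U)\cong U$, by an isomorphism unique up to a scalar. So $E$ acts on the subbundles of $U$. By \eqref{detshift}, a nonzero invariant subbundle has slope $d/r$, and hence equals $U$.

Now let $\ell\subset U$ be the line subbundle which is generically the last summand of the ladder. Let $H\subset U$ be the kernel of the projection to the first summand. Applying $\sigma_s$ gives an algebraic family of ladder structures on $U$, with subbundles $\ell_s$ and $H_s$, and with all points $D_j$ translated by $-rs$. The smallest subbundle containing all $\ell_s$ is invariant, so it is $U$. The largest subbundle contained in all $H_s$ is invariant and proper, so it is zero.

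Take stable ladder bundles $U_1,U_2$ of the types $(h_1,e_1)$, $(h_2,e_2)$ in \eqref{farey}, and let $\psi$ span $\Hom(U_1,U_2)$. By the preceding paragraph, after a general move of the first ladder $\psi$ does not vanish on $\ell\subset U_1$. After a general move of the second, $\psi(\ell)\not\subset H\subset U_2$, and the points of the two ladders are distinct. Thus the entry $\psi_0$ of $\psi$, from the last summand of $U_1$ to the first summand of $U_2$, is a nonzero rational section.

Join the two ladders by a general point $D_{h_1}=w$ and a nonzero $\eta_{h_1}$. The result is a ladder bundle $V$ with a balanced flag, and it is an extension of $U_2$ by $U_1$. The extension class is the principal part $\eta_{h_1}$ at $w$. Its Serre pairing with $\psi$ is $\pm\Res_w\eta_{h_1}\psi_0\,dz\ne0$. Since $\Ext^1(U_2,U_1)$ is one-dimensional, $V\cong T_{U_2}(U_1)$. Hence $V$ has only scalar endomorphisms and is stable.
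\end{proof}

\subsection{Inverse construction}

\begin{proposition}\label{birational}
There are stable bundles $V,V'$ of rank $h$ and degrees $e,e'$, with balanced flags on $V$ and $(V')^*$, for which the general map $f:V\to V'$ is regular and $\Sep:P(V,V')\dashrightarrow\mathcal Z$ is birational.
\end{proposition}

\begin{proof}
\textbf{Step 1: Construction of a triple.}
Start with line bundles $N_j,N_j'$ of the required degrees, sections $\Delta_j\in H^0(L_j)$ with disjoint reduced divisors $D_j$, and nowhere zero sections $y_j$ of $M_j|_{D_j}$. Put $d_j=\Delta_j/\Delta_{j-1}$. Let $V$ be the ladder bundle of $(N_j,D_j,\eta_j)$, and let $(V')^*$ be the ladder bundle of $((N_j')^{-1},D_j,\eta_j')$, where
\begin{equation}\label{eta}
\eta_j=y_j/d_j,\qquad \eta_j'=-d_{j+1}/y_j .
\end{equation}
We claim that the rational map $f=\mathrm{diag}(d_1,\dots,d_h):V\to V'$ has no poles. Only points $w\in D_j$ with $j<h$ need checking. Extend $y_j$ to a neighbourhood of $w$, and let $v_i$ and $\varepsilon_i$ be local generators of $N_i$ and $(N_i')^{-1}$. Adapted frames of $V$ and $(V')^*$ are obtained by replacing $v_{j+1}$ with $v_{j+1}+\eta_jv_j$, and $\varepsilon_{j+1}$ with $\varepsilon_{j+1}+\eta'_j\varepsilon_j$. In these frames $f$ is diagonal and invertible, apart from the block
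\[
\begin{pmatrix}d_j&y_j\\-d_jd_{j+1}/y_j&0\end{pmatrix}
\]
in rows and columns $j,j+1$. This block is holomorphic, since $d_jd_{j+1}=\Delta_{j+1}/\Delta_{j-1}$. So $f$ is a regular map, and its minors give back $\Delta_j$ and $y_j$.

\textbf{Step 2: Stability.}
Let all the data vary, including the line bundles. We can choose $N_j$, $D_1,\dots,D_h$ and $\eta_j$ freely, take $N_j'=N_j(D_j-D_{j-1})$ with the canonical sections $\Delta_j$, and solve \eqref{eta} for $y_j$ and $\eta_j'$. Equally, we can choose $N_j'$, $D_1,\dots,D_h$ and $\eta_j'$ freely. So the family is irreducible, and its general member gives a general ladder both for $V$ and for $(V')^*$. By Proposition~\ref{ladder} there is a member for which both bundles are stable. Fix its line bundles $N_j,N_j'$ and its flagged bundles $V,V'$.

\textbf{Step 3: The inverse map.}
Now vary only $\Delta_j$ and $y_j$. Over a dense open subset of $\mathcal Z$ we can choose their scales algebraically, and the bundles of Step~1 are stable. Their determinants are constant, so they are isomorphic to $V$ and $V'$. The isomorphisms are unique up to scalars and can be chosen algebraically on a smaller open set. They respect the flags by Lemma~\ref{rigid}. We obtain a rational map $\iota:\mathcal Z\dashrightarrow P(V,V')$, with values in the regular maps, such that $\Sep\circ\,\iota=\mathrm{id}$. Both varieties are irreducible of dimension $n-1$. So $\iota$ and $\Sep$ are mutually inverse birational maps.
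\end{proof}

\section{The bracket in separated variables}

Fix $V,V'$ and their flags as in Proposition~\ref{birational}. The aim of this section is the following statement.

\begin{proposition}\label{poisson}
The map $\Sep$ is Poisson, where the factors $\K(L_j,M_j)$ carry the forms \eqref{Kform} and $|L_h|$ carries the zero bracket.
\end{proposition}

We first express the symplectic form on the leaves as a sum of residues, and then evaluate the residues.

\subsection{A residue formula}

Let $f$ be regular, and put $D=D_1+\dots+D_{h-1}$. Away from $D$ the matrix of $f$ in adapted frames has a Gauss decomposition
\[
f=n_-\,\mathrm{diag}(d_1,\dots,d_h)\,n_+ .
\]
The columns of $n_+^{-1}$ span the lines $\ker(V_j\to Q_{j-1})$, which split $V$ on $E\setminus D$. Using this splitting, write a rational endomorphism of $V$ as $\xi=\xi^++\xi^0+\xi^-$, the sum of its strictly upper triangular, diagonal and strictly lower triangular parts. For tangent vectors $\delta_1f,\delta_2f$ put $\xi_i=f^{-1}\delta_if$ and
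\begin{equation}\label{Omega}
\Omega(\delta_1f,\delta_2f)=\frac12\sum_{w\in D}\Res_w\tr\bigl(\xi_1^+\xi_2^--\xi_1^-\xi_2^+\bigr)\,dz .
\end{equation}
This defines a two-form on the regular locus of $P(V,V')$.

\begin{lemma}\label{leaf}
The bivector $\Pi$ is tangent to the fibres of $f\mapsto D_h$. On each fibre it is inverse to $\Omega$.
\end{lemma}

\begin{proof}
Represent a covector $u$ at a point $x$ outside $D+D_h$, and let $\delta_1f=f\alpha-\beta f$ as in \eqref{cech}. Put $\tilde\beta=f^{-1}\beta f$, so that $\xi_1=\alpha-\tilde\beta$. Both $\alpha$ and $\tilde\beta$ have the principal part of $uf$ at $x$. Thus $\delta_1\log\det f=\tr\alpha-\tr\beta$ has no poles and is constant. This proves the first claim.

Let $\delta_2f$ be tangent to the fibre, so that $\tr\xi_2$ is constant. Put
\[
\zeta_+=\xi_2^++\tfrac12\xi_2^0,\qquad \zeta_-=\xi_2^-+\tfrac12\xi_2^0 .
\]
The trace in \eqref{Omega} equals $\tr\bigl(\xi_1(\zeta_--\zeta_+)\bigr)$. At the points of $D$ the endomorphisms $\alpha$, $\tilde\beta$ and $\zeta_++\zeta_-=\xi_2$ are holomorphic. Hence
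\[
\Omega(\delta_1f,\delta_2f)=-\sum_{w\in D}\Res_w\varphi\,dz,\qquad
\varphi=\tr(\alpha\zeta_+)+\tr(\tilde\beta\zeta_-).
\]

Near a point of $D_h$, use the frames in which $f=\mathrm{diag}(d_i)$. Only $d_h$ vanishes there. The entries of $\xi_2$ are $(\delta_2f)_{il}/d_i$, and those of $f\xi_2f^{-1}$ are $(\delta_2f)_{il}/d_l$. The last diagonal entry is holomorphic because $\tr\xi_2$ is constant. Therefore $\zeta_+$ is holomorphic on $V$ and $f\zeta_-f^{-1}$ is holomorphic on $V'$, and $\varphi$ has no pole on $D_h$.

The only other possible pole of $\varphi$ is $x$. The residue theorem gives
\[
\Omega(\Pi(u),\delta_2f)=\Res_x\tr\bigl(uf(\zeta_++\zeta_-)\bigr)\,dz=\langle u,\delta_2f\rangle .\qedhere
\]
\end{proof}

\subsection{Evaluation of the residues}

Below, $\delta$ denotes the differential with respect to $f$ at a fixed point of $E$. For a quantity evaluated at a moving point $w$, it differs from the total differential by a multiple of $\delta w$. The difference disappears after taking the wedge product with $\delta w$.

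\begin{lemma}\label{local}
The term of \eqref{Omega} at $w\in D_j$ equals
\[
\delta w\wedge\delta\log y_j(w)-\tfrac12\,\delta w\wedge\delta\log(\Delta_{j+1}/\Delta_{j-1})(w).
\]
\end{lemma}

\begin{proof}
Work in fixed adapted frames near $w$. All leading minors except $\Delta_j$ are invertible there. Gaussian elimination gives $f=g'f_0g^{-1}$, where $g$ is upper unipotent and $g'$ is lower unipotent, both holomorphic in $z$ and in $f$. The matrix $f_0$ is diagonal apart from a block
\[
\begin{pmatrix}p&q\\ r&0\end{pmatrix},\qquad p=\Delta_j/\Delta_{j-1},\qquad q(w)=y_j(w),\qquad qr=-\Delta_{j+1}/\Delta_{j-1}.
\]
The lower right entry has been removed by a row operation, using $q(w)\ne0$.

We may replace $f$ by $f_0$. Indeed, with $\theta=f_0^{-1}\delta f_0$ we have
\[
g^{-1}\xi g=\theta+\nu'-\nu,\qquad \nu=g^{-1}\delta g,\qquad \nu'=f_0^{-1}(g'^{-1}\delta g')f_0 .
\]
All of $\theta,\nu,\nu'$ are holomorphic at $w$. In the splitting defined by $f_0$, the endomorphism $\nu$ is strictly upper triangular and $\nu'$ is strictly lower triangular. The extra terms in \eqref{Omega} therefore have the forms $\tr(\theta^+\nu')=\tr(\theta\nu')$, $\tr(\theta^-\nu)=\tr(\theta\nu)$ and $\tr(\nu\nu')$. None has a residue.

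In the Gauss decomposition of the block, the unipotent factors have entries $r/p$ and $q/p$, and the diagonal is $(p,-qr/p)$. So the only entry of $\theta^+$ is $\delta(q/p)$, and the only entry of $\theta^-$ is $-\frac{p^2}{qr}\,\delta(r/p)$. Consequently
\[
\tr(\theta^+\wedge\theta^-)=-\delta\log\frac qp\wedge\delta\log\frac rp
=\delta\log\frac qr\wedge\delta\log p-\delta\log q\wedge\delta\log r .
\]
Since $\Res_w\delta\log p\,dz=-\delta w$, the term at $w$ is $\frac12\,\delta w\wedge\delta\log(q/r)(w)$. Finally, $q/r=-q^2\Delta_{j-1}/\Delta_{j+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{poisson}]
For $i\ne l$ put $\omega_{il}=\sum_{w\in D_i}\delta w\wedge\delta\log\Delta_l(w)$. The line bundles $L_i$ are fixed, so $\delta\log\Delta_i$ takes values in the rational functions on $E$. The residue theorem for $(\delta\log\Delta_i\wedge\delta\log\Delta_l)\,dz$ gives $\omega_{il}=\omega_{li}$. Hence
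\[
\sum_{j=1}^{h-1}(\omega_{j,j+1}-\omega_{j,j-1})=\omega_{h,h-1}-\omega_{1,0}.
\]
The right side vanishes when $D_h$ is fixed, because $\Delta_0=1$. By Lemma~\ref{local}, the restriction of $\Omega$ to a fibre of $f\mapsto D_h$ is therefore the sum of the forms \eqref{Kform}. Now apply Lemma~\ref{leaf}.
\end{proof}

We write $\approx$ for birational isomorphism of Poisson varieties. Each $\K_a$ is birational to its opposite, so Lemma~\ref{equal} and Propositions~\ref{birational} and~\ref{poisson} give the following.

\begin{corollary}\label{product}
For every pair $(A,B)$ as in Section~\ref{ss:bracket},
\[
P(A,B)\approx\K_{a_1}\times\dots\times\K_{a_{h-1}}\times\PP^{c-1}.
\]
Here the $a_j$ satisfy \eqref{degrees}, and the last factor has zero bracket.
\end{corollary}

\begin{remark}
The map $f\mapsto(D_1,\dots,D_h)$ is a completely integrable system on $P(V,V')$. Its Hamiltonians are the ratios of the coefficients of each minor $\Delta_j$.
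\end{remark}

\section{Splitting into planes}\label{s:split}

It remains to decompose the factors $\K_a$ and to recover $\Lambda$ from the Poisson field.

\subsection{The spaces $\K_a$ as Feigin--Odesskii spaces}

Let $a\ge2$. Take a nonsplit extension of line bundles
\[
0\to M\to W\xrightarrow{\ \pi\ }L\to0,\qquad \deg M=a-1,\quad\deg L=a .
\]
The bundle $W$ is stable. The pair $(\cO_E,W)$ has $n=2a-1$, and it has $c=1$ because $[W]-[\cO_E]$ has rank one.

\begin{proposition}\label{ranktwo}
$P(\cO_E,W)\approx\K_a$.
\end{proposition}

\begin{proof}
Send a section $s$ of $W$ to $(D,s|_D)\in\K(L,M)$, where $D$ is the divisor of $\pi(s)$. As $H^1(M)=0$, every section $\Delta$ of $L$ lifts to $W$. Let $\Delta$ have reduced divisor $D$. Restriction embeds $H^0(M)$ as a hyperplane in $H^0(M|_D)$, and identifies the lifts of $\Delta$ with a coset of this hyperplane. The coset does not contain zero, since a lift vanishing on $D$ would split the extension. So the coset maps isomorphically onto an open subset of $\PP H^0(M|_D)$. Hence our map is birational.

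Represent a covector $u$ at a point $x\notin D$. Then \eqref{cech} reads $\delta_1s=\Pi(u)=-\gamma s$, where $\gamma=\beta-\alpha\cdot\mathrm{id}$. For any tangent vector $\delta_2s$ consider the rational function
\[
\varphi=\frac{\pi\bigl((\gamma-\tr\gamma)\,\delta_2s\bigr)}{\pi(s)} .
\]
At $x$ the principal part of $\gamma-\tr\gamma$ is that of $su$. So $\Res_x\varphi\,dz=\langle u,\delta_2s\rangle$.

Near $w\in D$ write $s=(p,y)$, in a frame in which $\pi$ is the first coordinate. At $w$ we have $\delta_1p=-\gamma_{12}y$, $\delta_1y=-\gamma_{22}y$ and $\delta_iw=-\delta_ip/p'$. Therefore
\[
\Res_w\varphi\,dz=\frac{\gamma_{12}\,\delta_2y-\gamma_{22}\,\delta_2p}{p'}
=\delta_1w\;\delta_2\log y-\delta_2w\;\delta_1\log y .
\]
There are no other poles. By the residue theorem, $\Pi$ is inverse to the negative of \eqref{Kform}. Replacing $y$ by $y^{-1}$ corrects the sign.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(i)}

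If $c=1$, then \eqref{degrees} forces $a_j\in\{1,2\}$, with exactly $(n-1)/2$ of the $a_j$ equal to $2$. Apply Corollary~\ref{product} to the pair $(\cO_E,W)$ and use Proposition~\ref{ranktwo}. This gives $\K_a\approx\K_2^{\,a-1}$. Substituting into Corollary~\ref{product} for an arbitrary pair, and using \eqref{degrees} again, we obtain
\[
P(A,B)\approx\K_2^{\,(n-c)/2}\times\PP^{c-1}.
\]

To identify $\K_2$, take $L=\cO_E(2[0])$ and $M=\cO_E$. Then $D=[w]+[-w]$, and we put $v=y(w)/y(-w)$. So $\K_2$ is birationally the quotient of $E\times\C^*$ by $(w,v)\mapsto(-w,v^{-1})$, with the form $dw\wedge d\log v$. Its function field is generated by
\[
X=\wp(w),\qquad Y=\wp'(w)\,\frac{1+v}{1-v}.
\]
Since $v=(Y-\wp'(w))/(Y+\wp'(w))$ and $dw=dX/\wp'(w)$, we find
\begin{equation}\label{plane}
dw\wedge d\log v=\frac{2\,dX\wedge dY}{Y^2-4X^3+g_2X+g_3}.
\end{equation}
This is the bracket \eqref{normal}, after changing the sign of $Y$ if necessary. \qed

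\subsection{Periods and proof of Theorem~\ref{main}(ii)}

Let $\Gamma\subset\PP^2$ be the Weierstrass cubic, and put $S=\PP^2\setminus\Gamma$. The form \eqref{plane} is holomorphic on $S$. It has a simple pole along $\Gamma$, with residue $\pm dz$. Let $\omega$ be the sum of its pull-backs to $S^m$.

\begin{lemma}\label{periods}
Let $m\ge1$. On every nonempty Zariski open set $U\subset S^m$, the periods of $\omega$ over $H_2(U,\Z)$ form the group $2\pi i\Lambda$.
\end{lemma}

\begin{proof}
In the exact sequence
\[
H_1(\Gamma,\Z)\to H_2(S,\Z)\to H_2(\PP^2,\Z)\to H_0(\Gamma,\Z)
\]
the last map is multiplication by $3$. So $H_2(S,\Z)$ is generated by tubes over loops in $\Gamma$, and the periods of \eqref{plane} on $S$ are $2\pi i\Lambda$. A period of $\omega$ on $U$ is a sum of $m$ such periods.

Conversely, fix general points in the last $m-1$ factors. The corresponding slice of $U$ is a dense open subset of $S$. The closure in $\PP^2$ of its complement in $S$ meets $\Gamma$ in finitely many points. Every class in $H_1(\Gamma,\Z)$ has a representative avoiding these points, and a thin tube over it lies in $U$.
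\end{proof}

The conditions in (ii) are sufficient by (i). Conversely, a birational Poisson isomorphism preserves the dimension $n-1$ and the generic rank $2m$, and hence preserves $n$ and $c$. It also preserves the field of Casimirs, which by \eqref{normal} is $\C(C_1,\dots,C_{c-1})$. Restrict it to a general level set of the Casimirs. We get a symplectic isomorphism between dense open subsets of the varieties $S^m$ for $\Lambda$ and for $\Lambda'$. Lemma~\ref{periods} gives $\Lambda=\Lambda'$. \qed

\appendix
\section{Twist functors and traces}

The following lemma ensures that the reduction in Lemma~\ref{equal} does not rescale the bracket.

\begin{lemma}\label{trace}
Let $\Phi$ be the twist by $\cO_E$ or by $\cO_0$. For every stable object $X$ and every $\epsilon\in\Hom(X,X[1])$ we have $t(\Phi\epsilon)=\pm t(\epsilon)$.
\end{lemma}

\begin{proof}
The space $\Hom(X,X[1])$ is one-dimensional, so $t\circ\Phi=\lambda(X)\,t$ for a scalar $\lambda(X)$. Shifting $X$ changes $\lambda(X)$ at most by a sign. Let $f:X\to Y$ be a nonzero map of stable objects, and choose $u:Y\to X[1]$ with $t(uf)\ne0$. The graded cyclicity of the trace, applied before and after $\Phi$, gives $\lambda(X)=\pm\lambda(Y)$. Every stable bundle maps onto every skyscraper, so $\lambda$ is constant up to sign.

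The natural map $X\to T_S(X)$ is an isomorphism when $R\Hom(S,X)=0$, and then $\lambda(X)=\pm1$. Such a stable $X$ exists. For $S=\cO_E$ take a nontrivial line bundle of degree zero, and for $S=\cO_0$ take $\cO_x$ with $x\ne0$.
\end{proof}

\end{document}
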